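\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\aa{{\bf a}}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\zz{{\bf z}}
\def\bph{{\boldsymbol\phi}}
\def\bps{{\boldsymbol\psi}}
\def\eps{\epsilon}
\def\dist{\mathop{\rm dist}}
\def\Var{\mathop{\rm Var}}
\def\Cov{\mathop{\rm Cov}}

\newtheorem*{prob}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\title{Multiply union families in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $c$ be an integer-valued cost on $r$-tuples from a finite alphabet $X$,
and let $A_1,\ldots,A_r\subset X^n$ be such that any $r$ words, one from each
family, have total cost at most $s$, where $s$ is linear in $n$. Under a
non-degeneracy condition on a single coordinate, we show that the families
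maximizing $|A_1|\cdots|A_r|$ are half-spaces, up to an exponentially small
proportion of their members. This error cannot be removed in general. The
theorem applies to multiply union families in the $q$-ary cube, to distant
pairs of sets in the powers of any connected graph, and to sets of given
diameter in odd tori.
\end{abstract}

\maketitle

\section{Introduction}
Write $\N:=\{0,1,\ldots\}$ and $[n]:=\{1,\ldots,n\}$. For $\xx,\yy\in\N^n$ let
$|\xx|:=\sum_ix_i$, let $\xx\vee\yy$ be the coordinatewise maximum, and let
$\xx\setminus\yy:=(\xx\vee\yy)-\yy$. A family is $r$-wise $s$-{\sl union} if
$|\xx^1\vee\cdots\vee\xx^r|\leq s$ for any $r$ of its members. The largest such
families in $\{0,1\}^n$ were found by Katona \cite{Ka} for $r=2$, and very
recently by Kupavskii and Shubin \cite{KS} for all $r$, see also \cite{FWYZ}.
Frankl and Tokushige \cite{FT} raised the question for $\{0,\ldots,q\}^n$ and
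answered it for $r=2$ and $n>n_0(q,s)$. Frankl, Shinohara and Tokushige
\cite{FST} solved it in $\N^n$ for $n>n_0(r,s)$ and for $n=r+1$. They
conjectured that the extremal families are always built from sets
$\{\xx:|\xx\setminus\aa|\leq d\}$ with $\aa$ {\sl balanced}, that is,
$|a_i-a_j|\leq1$ for all $i,j$.

The union condition bounds a sum over the coordinates. So does an upper bound
on the diameter of a set, or a lower bound on the distance between two sets.
The exact solutions of such problems, e.g., \cite{ACZ,AK,BL,Kl}, depend on
special features of the space. For general alphabets the results that we know
of \cite{AZ,ABS,Yu} determine the exponential growth rate, and so leave a
factor $e^{o(n)}$ open. In this paper we reduce this factor to
$1+e^{-\Omega(n)}$ for the product of the sizes, and we describe the extremal
families.

Fix $r\geq2$, a finite set $X$ with weights $\mu:X\to(0,\infty)$, and a
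{\sl cost} $c:X^r\to\Z$. For words in $X^n$ and for $A\subset X^n$ let
\[
 c(\xx^1,\ldots,\xx^r):=\sum_{i}c(x^1_i,\ldots,x^r_i),\quad
 \mu(\xx):=\prod_i\mu(x_i),\quad \mu(A):=\sum_{\xx\in A}\mu(\xx).
\]
Thus $\mu(A)=|A|$ if $\mu\equiv1$. For $s\in\Z$ we say that $(A_1,\ldots,A_r)$
is $s$-{\sl bounded} if $c(\xx^1,\ldots,\xx^r)\leq s$ whenever $\xx^j\in A_j$
for all $j$.

\begin{prob}
Find the maximum $M(n,s)$ of $\prod_j\mu(A_j)$ over all $s$-bounded tuples, and
the maximum $m(n,s)$ of $\mu(A)$ over all $A$ such that $(A,\ldots,A)$ is
$s$-bounded.
\end{prob}

The candidates come from linear programming duality. A {\sl cover} is a tuple
$\phi=(\phi_1,\ldots,\phi_r)$ of real functions on $X$ whose {\sl slack}
\[
 \ell^\phi(e):=\phi_1(e_1)+\cdots+\phi_r(e_r)-c(e)
\]
is non-negative for all $e\in X^r$. Let $T^\phi$ be the set of {\sl tight}
tuples, those of slack zero. We identify covers that differ by constants with
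sum zero. For a sequence of covers $\bph=(\phi^1,\ldots,\phi^n)$ let
$\bph_j(\xx):=\sum_i\phi^i_j(x_i)$. If $\theta_1+\cdots+\theta_r=s$, then the
{\sl half-spaces}
\begin{equation}\label{def:B}
 B_j:=\{\xx\in X^n:\bph_j(\xx)\leq\theta_j\}\qquad(1\leq j\leq r)
\end{equation}
form an $s$-bounded tuple. For $\lambda>0$ let
\[
 Z_j^\phi:=\sum_{x\in X}\mu(x)e^{-\lambda\phi_j(x)},\qquad
 F^\phi:=\sum_j\log Z_j^\phi,\qquad F(\lambda):=\max_\phi F^\phi.
\]
A cover attaining the maximum is {\sl optimal} at $\lambda$. We call $c$
{\sl regular} if the covers optimal at any given $\lambda$ have the following
properties.
\begin{itemize}
\item[(R1)] For each $j$, we get a connected graph on $X$ by joining the $j$th
entries of any two tight tuples that agree in all other entries.
\item[(R2)] Either every $\phi_j$ is constant, or for each $j$ the differences
$\phi_j(x)-\phi_j(y)$ have greatest common divisor 1.
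\item[(R3)] If $\phi\neq\psi$, then none of the functions $\phi_j-\psi_j$ is
constant.
\end{itemize}
By (R1) the differences in (R2) are integers, and we take optimal covers to be
integer-valued. For $r=2$ both (R1) and (R3) hold automatically, see the last
section.

Let $\sigma_0:=\min c$, and let $\sigma_1$ be the maximum of $\E c$ over all
distributions on $X^r$ whose marginals are proportional to $\mu$. If
$s<\sigma_0n$, then $M(n,s)=0$. If $s/n$ exceeds $\sigma_1$ by a constant, then
by duality and Hoeffding's inequality the $B_j$ can be chosen to miss only an
exponentially small part of $X^n$. For $\sigma_0<\sigma<\sigma_1$ let
$\lambda(\sigma)$ be the minimizer of $F(\lambda)+\lambda\sigma$.

\begin{thm}\label{thm1}
Let $c$ be regular and let $J\subset(\sigma_0,\sigma_1)$ be compact. There are
$\gamma>0$ and $n_0$ such that the following holds for $n>n_0$ and $s/n\in J$.
If $(A_1,\ldots,A_r)$ attains $M(n,s)$, then there are covers
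$\phi^1,\ldots,\phi^n$, all optimal at a common $\lambda^*$, and integers
$\theta_j$ with sum $s$, such that the half-spaces \eqref{def:B} satisfy
\[
 \mu(A_j\triangle B_j)\leq e^{-\gamma n}\mu(B_j)\quad\text{for all }j.
\]
Moreover $M(n,s)=\Theta(n^{-r/2}e^{nF(\lambda)+\lambda s})$, where
$\lambda=\lambda(s/n)$.
\end{thm}

For a single family the general problem contains that of Shannon capacity.
Indeed, given a graph on $X$, let $c$ be $0$ on the diagonal, $1$ on the edges
and $-k$ elsewhere. Then $m(n,0)$ is at most the size of a largest zero-error
code of length $n$, and concatenations of a zero-error code of length $k$ are
allowed. So we need a further assumption. We say that $c$ has {\sl symmetric
covers} if every optimal cover has the form $(\chi+k,\chi,\ldots,\chi)$ with
$\chi:X\to\Z$ and $k\in\Z$. In this case $s$ is {\sl admissible} if
$s\equiv k_1+\cdots+k_n\pmod r$ for some covers $(\chi_i,k_i)$ optimal at
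$\lambda(s/n)$.

\begin{thm}\label{thm2}
In the situation of Theorem~\ref{thm1} suppose that $c$ has symmetric covers.
Then $m(n,s)=\Theta(M(n,s)^{1/r})$. If $s$ is admissible and $A$ attains
$m(n,s)$, then $\mu(A\triangle B)\leq e^{-\gamma n}\mu(B)$ for some
\[
 B=\Big\{\xx:\sum_i\chi_i(x_i)\leq d\Big\}\quad\text{with}\quad
 \sum_ik_i+rd=s,\ d\in\Z,
\]
where the covers $(\chi_i,k_i)$ are optimal at a common $\lambda^*$.
\end{thm}

Next we return to union families. Let $X=\{0,\ldots,q\}$ and $c=\max$, and for
$\aa\in X^n$ let $K(\aa,d):=\{\xx\in X^n:|\xx\setminus\aa|\leq d\}$.

\begin{thm}\label{thm3}
For all $r\geq2$, $q\geq1$ and $\mu$, the cost $\max$ is regular and has
symmetric covers. The families in Theorems~\ref{thm1} and \ref{thm2} are
\[
 B_j=K(\aa,d_j),\ \ |\aa|+\sum_jd_j=s,\qquad\text{and}\qquad
 B=K(\aa,d),\ \ |\aa|+rd=s.
\]
If $\mu\equiv1$, then $\aa$ is balanced.
\end{thm}

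So the shape predicted in \cite{FST} is correct in the $q$-ary cube, up to an
exponentially small error, for all admissible $s$ with $s/n\in J$, and for all
such $s$ in the product version. For $\mu\equiv1$ the optimal covers correspond
either to one value $a$, and then $s\equiv an\pmod r$ is admissible, or to two
consecutive values, and then every $s$ is admissible. Note that each corner of
$F$ accounts for a whole interval of values of $s/n$. For inadmissible $s$ we
determine $m(n,s)$ only up to a constant factor, and we do not treat the
infinite alphabet $\N$.

The error term cannot be omitted. For $r=2$, $q=10$, $\mu\equiv1$ and $s/n$
slightly less than $\sigma_1=85/11$, we get $\aa=(5,\ldots,5)$ and $n<d<2n$.
Then $K(\aa,d)$ remains $s$-union after adding a vector $\xx$ with all
$x_i\geq6$ and $|\xx|=5n+d+1$. Such vectors correspond to the additional layers
of the candidates in \cite{FST}.

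Our entropy inequality uses the coupling of Marton \cite{Ma} and the
tensorization of maximal correlation, which goes back to Witsenhausen
\cite{Wi}. Condition (R1) is the connectivity condition of Mossel \cite{Mo}.
Random boxes of tight tuples then turn the inequality into an asymptotically
sharp bound. The last step, from an approximate structure to a much more
precise one, follows the general plan of the junta method \cite{DF,KL}.

Notation: For a distribution $p$ on letters or words let
$H(p):=\sum_xp(x)\log(\mu(x)/p(x))$. Let $\mu_E$ be the distribution on $E$
proportional to $\mu$, so $H(\mu_E)=\log\mu(E)$. We write $\|\cdot\|$ for the
$\ell_1$-norm and $D(p\|\nu)$ for relative entropy. We freely use the chain
rule, the data processing and Pinsker inequalities, and superadditivity: if
$\nu$ is a product measure, then $D(p\|\nu)$ is at least the sum of the
relative entropies of the marginals on disjoint sets of coordinates. Let
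$\nu_j^\phi(x):=\mu(x)e^{-\lambda\phi_j(x)}/Z_j^\phi$. For a sequence $\bph$,
both $\nu_j^\bph$ and $Z_j^\bph$ denote products over the coordinates, and
$F^\bph$ denotes the sum. The mean of $\bph_j$ under $\nu_j^\bph$ is written
$\E\bph_j$.

\section{Optimal covers and an entropy inequality}
Let $p=(p_1,\ldots,p_r)$ be distributions on $X$. For every coupling of them and
every cover $\phi$ we have
\begin{equation}\label{id}
 \sum_jH(p_j)-\lambda\E c=F^\phi-\sum_jD(p_j\|\nu_j^\phi)+\lambda\E\ell^\phi.
\end{equation}
Let $C(p)$ be the maximum of $\E c$ over all couplings. Every cover can be
decreased to one satisfying
\begin{equation}\label{minimal}
 \phi_j(x)=\max\Big\{c(e)-\sum_{k\neq j}\phi_k(e_k):e_j=x\Big\}
 \quad\text{for all $j$ and $x$},
\end{equation}
and these covers form a compact set. So optimal covers exist, and they satisfy
\eqref{minimal}. By duality, a coupling attaining $C(p)$ has $\E\ell^\phi=0$
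for some $\phi$. Thus
\begin{equation}\label{var}
 \sum_jH(p_j)-\lambda C(p)\leq F(\lambda),
\end{equation}
with equality iff $p=\nu^\phi:=(\nu_1^\phi,\ldots,\nu_r^\phi)$ for an optimal
$\phi$.

\begin{la}\label{lemma1}
Let $\phi$ be optimal at $\lambda>0$.
\begin{itemize}
\item[(i)] If $\sum_ju_j(e_j)=0$ for all $e\in T^\phi$, then each
$u_j:X\to\R$ is constant.
\item[(ii)] Every $p$ close enough to $\nu^\phi$ has a coupling supported on
$T^\phi$.
\end{itemize}
Moreover, only finitely many covers are optimal at some $\lambda$, and
$\lambda(\sigma)$ is well-defined and continuous on $(\sigma_0,\sigma_1)$.
\end{la}
\begin{proof}
Suppose that $\sum_ju_j(e_j)\geq0$ on $T^\phi$ and some $u_j$ is not constant.
For small $t\geq0$ the tuple $\phi+tu$ is a cover, and $F^{\phi+tu}$ is
strictly convex in $t$ with its maximum at $0$. So its derivative at $0$ is
negative, that is, $\sum_j\E_{\nu_j^\phi}u_j>0$. Applying this to $\pm u$ we get
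(i), and the separation theorem gives (ii). By (i) the set $T^\phi$ determines
$\phi$, whence the finiteness.

At $\lambda=0$ the LHS of \eqref{var} is maximized only by $p_j=\mu_X$, so
$F'(0+)=-\sigma_1$. Point masses give $F(\lambda)\geq-\lambda\sigma_0-O(1)$.
Hence $F(\lambda)+\lambda\sigma$ attains its minimum in $(0,\infty)$. Now $F$ is
the maximum of finitely many functions $F^\phi$, each of which is strictly
convex in $\lambda$, or linear with slope $-\max c<-\sigma$. So the minimizer is
unique, and therefore continuous in $\sigma$.
\end{proof}

From now on $c$ is regular. By compactness it suffices to prove the theorems for
$s/n$ in a small neighborhood of a fixed $\sigma^*\in J$. Let $\Phi$ be the set
of covers optimal at $\lambda^*:=\lambda(\sigma^*)$. All quantities are
evaluated at $\lambda:=\lambda(s/n)$, which we may assume to be as close to
$\lambda^*$ as we like. In particular $\Phi$ contains all covers optimal at
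$\lambda$. Constants depend only on $\mu$, $c$ and $\sigma^*$, and $\kappa$
denotes a small positive constant.

We say that $p$ has {\sl type} $\phi\in\Phi$ if $\|p_j-\nu_j^\phi\|<\delta$ for
all $j$. By (R3), Lemma~\ref{lemma1}, the equality case of \eqref{var} and
compactness, we can fix $\delta,\kappa_0>0$ with the following properties.
\begin{itemize}
\item[(P1)] For each $j$ the balls of radius $\delta$ around the $\nu_j^\phi$,
$\phi\in\Phi$, are disjoint.
\item[(P2)] If $p$ has type $\phi$, then it has a coupling supported on $T^\phi$
in which every tight tuple has probability at least $\delta$.
\item[(P3)] If $p$ has no type, then
$\sum_jH(p_j)-\lambda C(p)\leq F^\phi-3\kappa_0$ for all $\phi\in\Phi$.
\end{itemize}

The next lemma is an $n$-dimensional form of \eqref{var}. The point is that one
sequence $\bph$ serves for all words, although several covers may be optimal.

\begin{la}\label{lemma2}
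Let $p_1,\ldots,p_r$ be distributions on $X^n$, let $\bps\in\Phi^n$, and let
$\Delta:=\sum_jD(p_j\|\nu_j^\bps)$. Suppose that $V_j:X^n\to\R$ changes by at
most $\eta\leq1$ when one letter is changed, and that $e^{V_j}\nu_j^\bps$ has
total mass $1$. Then there are a coupling of the $p_j$, and $\bph\in\Phi^n$
differing from $\bps$ in $O(\Delta)$ places, such that
\[
 \sum_j\big(H(p_j)+\E V_j\big)-\lambda\E c\leq
 F^\bph-\kappa\sum_jD(p_j\|Q_j)+O(\eta\Delta).
\]
Here $Q_j$ is obtained by normalizing $e^{V_j}\nu_j^\bph$, which has total mass
$e^{O(\eta\Delta)}$.
\end{la}
\begin{proof}
We generate $\xx^1,\ldots,\xx^r$ one coordinate at a time. Let $p_j^i$ be the
law under $p_j$ of $x_i^j$ given $x_1^j,\ldots,x_{i-1}^j$. If
$p^i=(p_1^i,\ldots,p_r^i)$ has a type, we use the coupling from (P2). Otherwise
we mix a coupling attaining $C(p^i)$ with the independent coupling, giving the
latter a constant weight so small that $\lambda\E c$ drops by at most
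$\kappa_0$. Let $b_i$ be the probability that $p^i$ has no type.

\begin{claim}
There is $\phi^i\in\Phi$ such that $p^i$ has type $\phi^i$ with probability
$1-O(b_i)$.
\end{claim}
\begin{proof}
There is a constant $\rho<1$ such that, in each coupling used, a function of the
first entry and a function of the second have correlation at most $\rho$. This
is clear for the mixtures. For the couplings from (P2) it follows from
Lemma~\ref{lemma1}(i) and compactness.

Let $I_1$ be a function of $\xx^1$ and $I_2$ a function of $\xx^2$. The sequences
$\E(I_j\,|\,x_1^j,\ldots,x_k^j)$ are martingales for the joint filtration. Given
the joint past, their $k$th increments are functions of $x_k^1$ and $x_k^2$
respectively. Summing over $k$ we get
$2\Cov(I_1,I_2)\leq\rho(\Var I_1+\Var I_2)$, and so
\[
 (1-\rho)\Var I_1\leq\E(I_1-I_2)^2.
\]
For $\phi\in\Phi$ let $I_j$ be the indicator of $\|p_j^i-\nu_j^\phi\|<\delta$.
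If $p^i$ has a type, then by (P1) both $I_1$ and $I_2$ indicate that this type
is $\phi$. Thus $\Var I_1=O(b_i)$, and the probability of type $\phi$ is within
$O(b_i)$ of $0$ or $1$. These probabilities add up to $1-b_i$, and the claim
follows.
\end{proof}

Let $b_i'\geq b_i$ be the probability that $p^i$ does not have type $\psi^i$. By
Pinsker's inequality $\sum_ib_i'=O(\Delta)$. If $\phi^i\neq\psi^i$, then
$b_i'=\Omega(1)$ by the claim. So this happens for $O(\Delta)$ values of $i$.

The successive conditional laws of $e^{V_j}\nu_j^\bps$ have the form
$e^{v_j^i}\nu_j^{\psi^i}$, where $|v_j^i|\leq\eta$ and $\sum_iv_j^i=V_j$. Let
$q_j^i$ be this law if $\phi^i=\psi^i$, and let $q_j^i:=\nu_j^{\phi^i}$
otherwise. The LHS of the required inequality is $\sum_i\E L_i$, where
$L_i:=\sum_j(H(p_j^i)+\E v_j^i)-\lambda\E c$ is computed in the $i$th step given
the past. By \eqref{id} and (P3) we have
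\[
 L_i\leq\begin{cases}
 F^{\phi^i}-\sum_jD(p_j^i\|q_j^i)&\text{if $p^i$ has type $\phi^i$},\\
 F^\phi&\text{if $p^i$ has another type $\phi$},\\
 F^{\phi^i}-2\kappa_0&\text{if $p^i$ has no type},
 \end{cases}
\]
where $r\eta$ is to be added unless $p^i$ has type $\psi^i$. The second case has
probability $O(b_i)$, and $F^\phi-F^{\phi^i}\to0$ as $\lambda\to\lambda^*$. So
its expected excess over $F^{\phi^i}$ is at most $\kappa_0b_i$. Since the
$D(p_j^i\|q_j^i)$ are bounded, it follows that
\[
 \E L_i\leq F^{\phi^i}-\kappa\sum_j\E D(p_j^i\|q_j^i)+r\eta b_i'.
\]
The distribution with conditional laws $q_j^i$ is pointwise within a factor
$e^{O(\eta\Delta)}$ of $e^{V_j}\nu_j^\bph$. Summing over $i$ we obtain the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm1} --- a polynomially small error}
We start with standard local estimates. Let $Y$ be a sum of $m$ independent,
uniformly bounded integer random variables, all of whose atoms have probability
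$\Omega(1)$. We call $Y$ {\sl smooth} if there is a set of integers with greatest
common divisor 1, each of which is a difference of two atoms for $\Omega(m)$ of
the summands. Then $|\E e^{\sqrt{-1}tY}|\leq e^{-\Omega(mt^2)}$ for
$|t|\leq\pi$, and Fourier inversion gives
\begin{equation}\label{llt}
 \Pr(Y=t)=g(t)+O(1/m)\quad\text{for all }t\in\Z,
\end{equation}
where $g$ is the normal density with the mean and variance of $Y$. Applying this
after tilting the mean to $t$, we see that if $|t-\E Y|/m$ is less than a small
constant, then
\begin{equation}\label{llt2}
 \Pr(Y=t)\geq\Omega(m^{-1/2})\,e^{-O((t-\E Y)^2/m)}.
\end{equation}

Suppose that $\bph\in\Phi^n$ and $\sum_j\E\bph_j=s+o(n)$. A constant cover
contributes $\max c>\sigma^*$ to this sum, so some non-constant cover
$\phi^\circ$ occupies $\Omega(n)$ places of $\bph$. By (R2) each $\bph_j$ is
smooth under $\nu_j^\bph$. Let $G_j^\bph$ be the corresponding normal density
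divided by $1-e^{-\lambda}$. Then \eqref{llt} yields, for $\theta\in\Z$,
\begin{equation}\label{size}
 \mu(\{\xx:\bph_j(\xx)\leq\theta\})
 =Z_j^\bph e^{\lambda\theta}\big(G_j^\bph(\theta)+O(1/n)\big).
\end{equation}
Changing $\theta$ by $k$, or changing $k=o(n)$ of the covers, changes
$G_j^\bph(\theta)$ by $O(k/n)$.

Since $-s/n$ lies between the one-sided derivatives of $F$ at $\lambda$, some
sequence of covers optimal at $\lambda$ has $\sum_j\E\bph_j=s+O(1)$. Choosing
$\theta_j=\E\bph_j+O(1)$ we get
\begin{equation}\label{lower}
 M(n,s)=\Omega\big(n^{-r/2}e^{nF(\lambda)+\lambda s}\big).
\end{equation}

In this section and the next, $n$ is large and $(A_1,\ldots,A_r)$ is an
$s$-bounded tuple with
\begin{equation}\label{near}
 \prod_j\mu(A_j)\geq(1-n^{-1/3})M(n,s).
\end{equation}
We write $\eps$ for any quantity of absolute value $n^{-\Omega(1)}$.

\begin{la}\label{lemma3}
There are $\bph\in\Phi^n$ and integers $\theta_j=\E\bph_j+O(\sqrt n)$ with sum
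$s$ such that $\mu(A_j\triangle B_j)=\eps\mu(B_j)$ for all $j$.
\end{la}
\begin{proof}
First we locate the families roughly.

\begin{claim}\label{rough}
There is $\bps\in\Phi^n$ with $F^\bps=nF(\lambda)-O(\log n)$ such that
\[
 D(\mu_E\|\nu_j^\bps)=O\big(\log(n\mu(A_j)/\mu(E))\big)
 \quad\text{for all $j$ and }\emptyset\neq E\subset A_j.
\]
\end{claim}
\begin{proof}
Lemma~\ref{lemma2} with $p_j=\mu_{A_j}$ and $V_j=0$ gives a sequence, which we
call $\bps$, with
\[
 \sum_j\log\mu(A_j)-\lambda s\leq F^\bps-\kappa\sum_jD(\mu_{A_j}\|\nu_j^\bps).
\]
As $F^\bps\leq nF(\lambda)$, this together with \eqref{lower} and \eqref{near}
settles the case $E=A_j$. In general let $L:=\log(n\mu(A_j)/\mu(E))$. Repeating
the argument with $A_j$ replaced by $E$, we get $\bps'$ for which all $r$
relative entropies are $O(L)$. For $k\neq j$ the measure $\mu_{A_k}$ has
relative entropy $O(L)$ from both $\nu_k^\bps$ and $\nu_k^{\bps'}$. By
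superadditivity and (P1), $\bps$ and $\bps'$ differ in $O(L)$ places. So
replacing $\bps'$ by $\bps$ costs $O(L)$.
\end{proof}

Define $t_j$ by $\mu(A_j)=Z_j^\bps e^{\lambda t_j}$. Then
$\sum_jt_j=s+O(\log n)$, and on $A_j$ the density of $\mu_{A_j}$ with respect to
$\nu_j^\bps$ is $e^{\lambda(\bps_j(\xx)-t_j)}$. For a large constant $C_0$ let
\[
 A_j':=\{\xx\in A_j:|\bps_j(\xx)-t_j|\leq C_0\log n\}.
\]
Then $\mu(A_j')=(1-O(1/n))\mu(A_j)$. In fact, the density is at most
$n^{-\lambda C_0}$ on the part of $A_j$ below this range, and for the part $E$
above it we apply Claim~\ref{rough}, noting that
$D(\mu_E\|\nu_j^\bps)\geq\lambda C_0\log n$. Let $f_j\leq n^{O(1)}$ be the
density of $\mu_{A_j'}$ with respect to $\nu_j^\bps$. Since
$\nu_j^\bps(A_j')\geq n^{-O(1)}$, Hoeffding's inequality gives
$t_j=\E\bps_j+o(n)$. So a non-constant cover $\phi^\circ$ occupies $\Omega(n)$
places of $\bps$.

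A {\sl box} of $\phi\in\Phi$ is a non-empty product set contained in $T^\phi$.
For a box $\omega$ let $\nu_j^\phi(\cdot|\omega)$ be $\nu_j^\phi$ conditioned on
the $j$th side of $\omega$. There is a random box, taking every value with
probability $\Omega(1)$, such that
\[
 \E_\omega\nu_j^\phi(\cdot|\omega)=\nu_j^\phi\quad\text{for all }j.
\]
To see this give each box a small constant probability, and use (P2) to make up
the remainder with one-point boxes.

For $S\subset[n]$ choose such boxes independently for the covers at the places
in $S$. Let $\omega$ be their product and $P$ its law, and let
$\nu_j(\cdot|\omega)$ be the resulting product measure on $X^S$. Suppose that
$\phi^\circ$ occupies $\Omega(|S|)$ places of $S$. We call $\omega$
{\sl typical} if every box of $\phi^\circ$ occurs at these places at least half
the expected number of times. This fails with probability $e^{-\Omega(|S|)}$.
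The edges in (R1) come from boxes, so by (R1) and (R2) the sum
$Y_j:=\bps_j(\xx_S)$ is smooth under $\nu_j(\cdot|\omega)$ for typical $\omega$.

Write words as $\xx=(\xx_S,\zz)$. Let $f_j(\omega,\zz)$ be the mean of
$f_j(\xx_S,\zz)$ under $\nu_j(\cdot|\omega)$, let $f_j(\omega)$ be the mean of
$f_j(\omega,\zz)$ under $\nu_j^\bps$, and let
\[
 p_j^\omega(\zz):=\nu_j^\bps(\zz)f_j(\omega,\zz)/f_j(\omega).
\]

\begin{claim}\label{good}
There is such an $S$ with $|S|=\Theta(n^{1/3})$ for which, with probability
$1-\eps$, the box $\omega$ is typical, $f_j(\omega)=1+\eps$ for all $j$, and all
one-coordinate marginals of $p_j^\omega$ are within $\eps$ of those of
$\mu_{A_j'}$.
\end{claim}
\begin{proof}
Let $f=f_j=\sum_{U\subset[n]}f^U$ be the orthogonal (Efron--Stein) decomposition
with respect to $\nu_j^\bps$. By hypercontractivity \cite[Chapter 10]{OD}, a
function $g$ of degree $k$ satisfies $\|g\|_b\leq O(b)^{k/2}\|g\|_2$ for
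$b\geq2$. Take $g=\sum_{|U|=k}f^U$ and $b=\log n$. Then
$\|g\|_2^2\leq\|f\|_{b/(b-1)}\|g\|_b=O(\|g\|_b)$, so
$\|g\|_2^2\leq O(\log n)^k$ for $k\geq1$. If each place is put into $S$
independently with probability $n^{-2/3}$, it follows that
\[
 \sum_{\emptyset\neq U\subset S}\Big(\|f^U\|_2^2+
 \sum_{i\notin S}\|f^{U\cup\{i\}}\|_2^2\Big)
\]
has expectation $O(n^{-2/3}\log^2n)$. Fix $S$ of the required size and
composition for which this sum is $\eps$ for every $j$. Conditional expectation
is a contraction in $L^2$. So the mean squares of $f(\omega)-1$ and of the
functions
\[
 \E\big(f(\omega,\zz)\,|\,\omega,z_i\big)-f(\omega)-f^{\{i\}}(z_i)
 \qquad(i\notin S)
\]
add up to $\eps$. The claim follows from Markov's inequality.
\end{proof}

Fix $\omega$ as in Claim~\ref{good}. For $\zz$ in the support of $p_j^\omega$
let $h_j(\zz)$ be the maximum of $\bps_j(\xx_S)$ over all $\xx_S$ in the $j$th
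side of $\omega$ with $(\xx_S,\zz)\in A_j'$. There is no slack inside a box, so
\begin{equation}\label{heights}
 \sum_jh_j(\zz^j)+c(\zz^1,\ldots,\zz^r)\leq s.
\end{equation}
With $w_j(t):=\sum_{u\geq0}e^{-\lambda u}\Pr(Y_j=t-u\,|\,\omega)$ we have
\begin{equation}\label{fiber}
 f_j(\omega,\zz)\leq(1+\eps)e^{\lambda(h_j(\zz)+\bps_j(\zz)-t_j)}w_j(h_j(\zz)).
\end{equation}

We replace $w_j$ by a slowly varying majorant. Let $\eta:=n^{-1/12}$ and
$W_j(t):=\max_{u\in\Z}w_j(u)e^{-\eta|u-t|}$. Then
\[
 0\leq W_j(t)-w_j(t)\leq\sum_u|w_j(u+1)-w_j(u)|e^{-\eta|u-t|}.
\]
By \eqref{llt} and Hoeffding's inequality
$\sum_u|w_j(u+1)-w_j(u)|=O(n^{-1/6}\log n)$. Thus
$\sum_tW_j(t)=(1+\eps)/(1-e^{-\lambda})$, and all but $\eps$ of this sum comes
from $|t|=O(n^{1/3})$. Using \eqref{llt} for $\bps_j(\zz)$ we get
\[
 G_j:=\E_{\nu_j^\bps}W_j(\lfloor t_j\rfloor-\bps_j(\zz))
 =G_j^\bps(t_j)+\eps n^{-1/2}=O(n^{-1/2}).
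\]
Let $e^{V_j(\zz)}:=W_j(\lfloor t_j\rfloor-\bps_j(\zz))/G_j$. Changing one letter
changes $V_j$ by $O(\eta)$. By the definition of $A_j'$ we have
$h_j(\zz)=t_j-\bps_j(\zz)+O(\log n)$, and so
$w_j(h_j(\zz))\leq(1+\eps)G_je^{V_j(\zz)}$. Now \eqref{fiber} says that
\begin{equation}\label{xi}
 \xi_j(\zz):=\log\frac{\mu(\zz)\,e^{\lambda h_j(\zz)+V_j(\zz)}\,G_j
 \prod_{i\in S}Z_j^{\psi^i}}{\mu(A_j)\,p_j^\omega(\zz)}\geq-\eps.
\end{equation}

Apply Lemma~\ref{lemma2} to the $p_j^\omega$ on the coordinates outside $S$,
where $\Delta=O(\log n)$. Extend the resulting sequence $\bph$ by $\bps$ on $S$.
It differs from $\bps$ in $O(\log n)$ places. Taking expectations in the
definition of $\xi_j$ and using \eqref{heights}, we obtain
\begin{equation}\label{main}
 \sum_j\big(\log\mu(A_j)+\E\xi_j+\kappa D(p_j^\omega\|Q_j)\big)
 \leq\lambda s+F^\bph+\sum_j\log G_j+\eps.
\end{equation}
This shows that \eqref{lower} is the true order of $M(n,s)$, and that
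$G_j=\Theta(n^{-1/2})$ for every $j$. Hence $G_j=(1+\eps)G_j^\bps(t_j)$. Choose
integers $t_j+O(\log n)$ with sum $s$ as thresholds for $\bph$. By \eqref{size}
the corresponding half-spaces show that the RHS of \eqref{main} is at most
$\log M(n,s)+\eps$.

So by \eqref{near} and \eqref{xi} the two sides of \eqref{main} differ by $\eps$,
and all $\E\xi_j$ and $D(p_j^\omega\|Q_j)$ are $\eps$. By the inequalities of
Markov and Pinsker, outside a set of $p_j^\omega$-measure $\eps$ we have
$\xi_j(\zz)=\eps$ and $p_j^\omega(\zz)=(1+\eps)e^{V_j(\zz)}\nu_j^\bph(\zz)$. For
these $\zz$ it follows that
\begin{equation}\label{theta}
 \mu(A_j)=(1+\eps)Z_j^\bph G_j^\bps(t_j)e^{\lambda\theta_j},
 \quad\text{where }\theta_j:=h_j(\zz)+\bph_j(\zz).
\end{equation}
Since $\theta_j$ is an integer, it is determined by $\bph$ and does not depend on
$\zz$. Also $\sum_j\theta_j=s$, because \eqref{main} is nearly an equality.
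Moreover $\bph$ does not depend on $\omega$. Indeed, for $i\notin S$ the $i$th
marginals of $\mu_{A_1'}$, $p_1^\omega$, $Q_1$ and $\nu_1^\bph$ are within $\eps$
of each other, which determines $\phi^i$ by (P1).

Define $B_j$ by \eqref{def:B}. If $\zz$ satisfies \eqref{theta}, then every
$(\xx_S,\zz)\in A_j'$ with $\xx_S$ in the $j$th side of $\omega$ belongs to
$B_j$. Averaging over $\zz$ and $\omega$ we get $\mu_{A_j'}(B_j)=1-\eps$. On the
other hand \eqref{theta} gives $\theta_j=t_j+O(\log n)$, so
$\mu(B_j)=(1+\eps)\mu(A_j)$ by \eqref{size}. Finally
$G_j^\bph(\theta_j)=\Theta(n^{-1/2})$ implies $\theta_j=\E\bph_j+O(\sqrt n)$.
This completes the proof of Lemma~\ref{lemma3}.
\end{proof}

\section{Proof of Theorem~\ref{thm1} --- an exponentially small error}
We keep $\bph$ and $B_j$ from Lemma~\ref{lemma3} and write $\nu_j:=\nu_j^\bph$.
Boxes and slack now refer to $\bph$. Claim~\ref{rough} remains true for $\bph$,
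because $\bph$ and $\bps$ differ in $O(\log n)$ places. Let
\[
 \alpha_j:=\frac{\mu(A_j\setminus B_j)}{\mu(B_j)},\qquad
 \beta_j:=\frac{\mu(B_j\setminus A_j)}{\mu(B_j)}.
\]

\begin{la}\label{lemma4}
$\sum_j\alpha_j\leq\frac12\sum_j\beta_j+e^{-\Omega(n)}$.
\end{la}
\begin{proof}
We may assume that $\alpha_1=\max_j\alpha_j>0$. Choose $u\geq1$ such that
$E:=\{\xx\in A_1:\bph_1(\xx)=\theta_1+u\}$ satisfies
\[
 e^{-L}:=\mu(E)/\mu(B_1)\geq\alpha_1/(2u^2).
\]
By Lemma~\ref{lemma3} we have $L=\Omega(\log n)$, and by \eqref{size}
\begin{equation}\label{DE}
 D(\mu_E\|\nu_1)=-\log\nu_1(E)=L+\lambda u+\tfrac12\log n+O(1).
\end{equation}
This is $O(L)$ by Claim~\ref{rough}. Hence $u=O(L)$ and
$\alpha_1=O(L^2e^{-L})$. Let $N$ be a large constant. If $L>n/N^2$ we are done,
so assume that $L\leq n/N^2$. Below $n$ is large in terms of $N$, and the
implied constants do not depend on $N$.

We will complete a random word of $E$ to a tuple of cost more than $s$, using
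well spread words of $B_2,\ldots,B_r$. Split $[n]$ into $N$ parts of size
$\Theta(n/N)$, each having $\Omega(n/N)$ places occupied by $\phi^\circ$. By
superadditivity the marginal of $\mu_E$ on some part $S$ has relative entropy
$O(L/N)$. Draw $\xx^1=(\xx_S^1,\zz^1)$ from $\mu_E$. Then draw a box $\omega$ on
$S$ from its conditional law given $\xx_S^1$ under
$P(\omega)\nu_1(\xx_S|\omega)$. So $\xx_S^1$ lies in the first side of $\omega$,
and the law $P'$ of $\omega$ satisfies
\begin{equation}\label{DP}
 D(P'\|P)=O(L/N).
\end{equation}
In particular $\omega$ is typical with probability $1-O(L/n)$.

Given $\omega$ and $\zz^1$, the value $\bph_1(\xx_S^1)$ is determined. For
typical $\omega$ this confines $\xx_S^1$ to a set of
$\nu_1(\cdot|\omega)$-measure $O(|S|^{-1/2})$. Therefore, in the chain rule for
$(\omega,\zz^1,\xx_S^1)$, the last term contributes at least
$\frac12\log n-o(L)$ to \eqref{DE}. For $i\notin S$ let $p^i$ be the law of
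$z_i^1$ given $\omega$ and the earlier letters of $\zz^1$, and let
$D_i:=D(p^i\|\nu_1^{\phi^i})$. It follows that
\begin{equation}\label{budget}
 \sum_{i\notin S}\E D_i\leq L+\lambda u+o(L).
\end{equation}

We construct $\zz^2,\ldots,\zz^r$ one coordinate at a time. Let $\ell_0$ be the
largest slack of any cover in $\Phi$. In step $i$ write $\phi=\phi^i$, and draw
$y=(z_i^2,\ldots,z_i^r)$ given $z_i^1$ according to the first rule that applies.
\begin{itemize}
\item[(a)] If $\|p^i-\nu_1^\phi\|<\delta$, use the coupling of
$(p^i,\nu_2^\phi,\ldots,\nu_r^\phi)$ from (P2).
\item[(b)] If the slack accumulated so far is less than $u-\ell_0$, use a
coupling attaining $C(p^i,\nu_2^\phi,\ldots,\nu_r^\phi)$.
\item[(c)] Otherwise use $\zeta(y|z_i^1)$, where $\zeta$ is the coupling of
$\nu^\phi$ from (P2).
\end{itemize}
Let $\ell_i$ be the slack in step $i$. Only (b) creates slack, so
$\ell:=\sum_i\ell_i<u$. In case (c) let $\Lambda_i:=\log(\zeta'(y)/\zeta(y))$,
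where $\zeta'$ is the law of $y$ given $\omega$ and the past. In the other cases
let $\Lambda_i:=0$. Put $\Lambda:=\sum_i\Lambda_i$. For $j\geq2$ and $x\in X$,
the conditional expectation of $e^{-\Lambda_i}1_{z_i^j=x}$ is at most
$\nu_j^\phi(x)$ in all three cases. Consequently, for every fixed $\zz$,
\begin{equation}\label{spread}
 \E\big(e^{-\Lambda}1_{\zz^j=\zz}\,\big|\,\omega\big)\leq\nu_j(\zz).
\end{equation}

\begin{claim}\label{Lambda}
There is a constant $\kappa>0$ such that $\Lambda\leq(1-\kappa/2)L+O(1)$ with
probability at least $\kappa/3$.
\end{claim}
\begin{proof}
First we show that, given $\omega$ and the past,
$\E(\Lambda_i+\lambda\ell_i)\leq(1-\kappa)D_i$. This is clear in case (a). In
case (b) the tuple has no type by (P1), so \eqref{id} and (P3) give
$\lambda\E\ell_i\leq D_i-3\kappa_0$, and $D_i$ is bounded. In case (c) we have
$\E\Lambda_i\leq D_i$ by data processing. Equality would force $p^i/\nu_1^\phi$
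to be constant on each set $\{x:(x,y)\in T^\phi\}$, and then $p^i=\nu_1^\phi$ by
(R1). Since $\|p^i-\nu_1^\phi\|\geq\delta$, compactness gives the factor
$1-\kappa$.

By \eqref{spread} we have $\E e^{-\Lambda}\leq1$, so the negative part of
$\Lambda$ has mean at most 1. Thus \eqref{budget} and Markov's inequality show
that
\[
 \max\{\Lambda,0\}+\lambda\ell\leq(1-\kappa/2)(L+\lambda u)
\]
with probability at least $\kappa/3$. If (c) is never used, then $\Lambda=0$.
Otherwise $\ell\geq u-\ell_0$. The claim follows in both cases.
\end{proof}

It remains to fill in the coordinates in $S$. For $j\geq2$ let $m_j(\omega)$ be
the mean of $\bph_j(\xx_S)$ under $\nu_j(\cdot|\omega)$, and let
$R_j:=\theta_j-\bph_j(\zz^j)-m_j(\omega)$. We compare each term with its mean
under $P\times\nu_j$. We know that $\theta_j=\E\bph_j+O(\sqrt n)$. By
\eqref{budget} rule (c) is used $O(L)$ times on average, and in the other steps
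$z_i^j$ has conditional law $\nu_j^{\phi^i}$. So $\bph_j(\zz^j)$ deviates by
$O(\sqrt n+L)$ on average. Under $P$ the function $m_j$ is a sum of $|S|$ bounded
independent terms. So by \eqref{DP}, Hoeffding's lemma and the inequality
$\E_{P'}g\leq D(P'\|P)+\log\E_Pe^g$, it deviates by $O(\sqrt{|S|L/N})$ on average.
As $N^2\leq L\leq n/N^2$, we get $\E|R_j|=O(\sqrt{nL}/N)$.

By \eqref{DP} the positive part of $\log(P'(\omega)/P(\omega))$ has mean
$O(L/N)$. Hence Claim~\ref{Lambda} and Markov's inequality give, for large $N$, an
event $\mathcal G$ of probability at least $\kappa/4$ on which $\omega$ is
typical and
\[
 P'(\omega)\leq e^{O(L/N)}P(\omega),\quad\Lambda\leq(1-\kappa/2)L+O(1),\quad
 R_j=O(\sqrt{nL}/N)
\]
for all $j\geq2$. On $\mathcal G$ draw $\xx_S^j$ from $\nu_j(\cdot|\omega)$,
conditioned on $\xx^j:=(\xx_S^j,\zz^j)$ satisfying $\bph_j(\xx^j)=\theta_j$.
Since $R_j/|S|=O(1/N)$ and $R_j^2/|S|=O(L/N)$, this condition has probability at
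least $n^{-1/2}e^{-O(L/N)}$ by \eqref{llt2}. Using \eqref{spread}, summing over
$\omega$ and then using \eqref{size}, we obtain, for every word $\yy$ with
$\bph_j(\yy)=\theta_j$,
\begin{align*}
 \Pr(\mathcal G,\ \xx^j=\yy)&\leq e^{(1-\kappa/2)L+O(L/N)}\sqrt n\,\nu_j(\yy)\\
 &\leq e^{(1-\kappa/4)L}\mu(\yy)/\mu(B_j),
\end{align*}
provided that $N$ is large.

On $\mathcal G$ there is no slack in $S$, so
$c(\xx^1,\ldots,\xx^r)=s+u-\ell>s$. As $\xx^1\in A_1$, we have
$\xx^j\in B_j\setminus A_j$ for some $j\geq2$. Therefore
$\sum_j\beta_j\geq\frac\kappa4e^{-(1-\kappa/4)L}$. This exceeds
$2r\alpha_1=O(L^2e^{-L})$ because $L=\Omega(\log n)$.
\end{proof}

If $(A_1,\ldots,A_r)$ attains $M(n,s)$, then
$\prod_j(1+\alpha_j-\beta_j)\geq1$, and so $\sum_j\beta_j\leq\sum_j\alpha_j$. By
Lemma~\ref{lemma4} both sums are $e^{-\Omega(n)}$. The order of $M(n,s)$ was
found after \eqref{main}. This completes the proof of Theorem~\ref{thm1}.

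\section{Symmetric covers and proofs of Theorems~\ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The half-spaces of Theorem~\ref{thm1} have the form
$\{\xx:\sum_i\chi_i(x_i)\leq d_j\}$ with $\sum_ik_i+\sum_jd_j=s$. Replace every
$d_j$ by their average, rounded down. By \eqref{size} this loses only a constant
factor. Since $m(n,s)^r\leq M(n,s)$, the first assertion follows.

Now let $s$ be admissible. We can arrange $\sum_ik_i\equiv s\pmod r$ by replacing
$O(1)$ of the covers by covers optimal at $\lambda$. To see this fix one such
cover $(\chi_0,k_0)$. After $O(1)$ replacements it occurs at least $r|\Phi|$
times, and every other cover occurs a multiple of $r$ times. By admissibility
$s-nk_0$ is congruent to a sum of at most $r|\Phi|$ differences $k-k_0$ coming
from covers optimal at $\lambda$, and we insert these covers.

The replacements do not decrease $F^\bph$, and the integer
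$d:=(s-\sum_ik_i)/r$ is within $O(1)$ of the average of the $d_j$. Normal
densities are log-concave, so \eqref{size} gives
$m(n,s)^r\geq(1-O(n^{-1/2}))M(n,s)$.

Thus if $A$ attains $m(n,s)$, then $(A,\ldots,A)$ satisfies \eqref{near}. The
half-spaces $B_j$ given by Lemma~\ref{lemma3} are sublevel sets of one function,
and each has weight $(1+\eps)\mu(A)$. By \eqref{size} raising the threshold by
one multiplies the weight by $e^\lambda+o(1)$. So all thresholds are equal, and
the $B_j$ are one family $B$ of the required form. Since $\mu(B)\leq\mu(A)$ we
have $\beta_j\leq\alpha_j$, and Lemma~\ref{lemma4} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\phi$ be optimal. By \eqref{minimal} each $\phi_j$ is non-decreasing. Let
$a:=\sum_j\phi_j(0)\geq0$. Then \eqref{minimal} reads
$\phi_j(x)=\max\{x-a+\phi_j(0),\,b_j\}$ for a constant $b_j\geq\phi_j(0)-a$, and
$x=0$ gives $b_j=\phi_j(0)$. So $\phi$ is the symmetric cover with
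$\chi(x)=\max\{x-a,0\}$ and $k=a$, and
\[
 F^\phi=r\log Z(a)-\lambda a,\qquad
 Z(a):=\sum_{x=0}^q\mu(x)e^{-\lambda\max\{x-a,0\}}.
\]
This function of $a$ is strictly convex between consecutive integers in $[0,q]$
and decreasing for $a\geq q$. Hence $a\in X$. Every tuple with $r-1$ entries equal
to $a$ is tight, which gives (R1), while (R2) and (R3) are clear. Since
$\sum_i\max\{x_i-a_i,0\}=|\xx\setminus\aa|$, the half-spaces are as stated.

If $\mu\equiv1$, then $Z(a+1)-Z(a)=1-e^{-\lambda(q-a)}$ is decreasing in $a$. So
$F^\phi$ is strictly concave as a function of $a\in X$, and its maximizers differ
by at most one. Thus $\aa$ is balanced.
\end{proof}

Finally let $r=2$ and let $c$ be arbitrary. By Lemma~\ref{lemma1}(i) the tight
pairs of an optimal cover form a connected bipartite graph, which gives (R1). By
\eqref{minimal} each of $\phi_1,\phi_2$ determines the other, which gives (R3). So
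only (R2) has to be checked. We give two examples with $\mu\equiv1$. In both of
them $\dist$ is the graph distance, which on a Cartesian power is the sum of the
distances in the coordinates.

\begin{cor}
Let $X$ be a connected graph of diameter $b$, let $t/n$ lie in a compact subset of
$(0,b)$, and let $n$ be large. If $A_1,A_2\subset X^n$ maximize $|A_1||A_2|$
subject to $\dist(A_1,A_2)\geq t$, then up to a proportion $e^{-\Omega(n)}$ they
are
\[
 \Big\{\xx:\sum_i\chi_i(x_i)\leq d\Big\}\quad\text{and}\quad
 \Big\{\xx:\sum_i\chi_i(x_i)\geq d+t\Big\}
\]
for some integer $d$ and $1$-Lipschitz functions $\chi_i:X\to\Z$.
\end{cor}
\begin{proof}
Let $c=-\dist$, so $\sigma_0=-b$ and $\sigma_1=0$. By \eqref{minimal} an optimal
cover has the form $(\chi,-\chi)$ with $\chi$ 1-Lipschitz. As $X$ is connected,
(R2) holds and Theorem~\ref{thm1} applies.
\end{proof}

\begin{cor}
Let $X=\Z_{2b+1}$ be an odd cycle and $c=\dist$ the Lee metric. Then
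Theorem~\ref{thm2} applies with $(\sigma_0,\sigma_1)=(0,b)$. For admissible $s$, a
largest subset of $X^n$ of diameter at most $s$ is, up to a proportion
$e^{-\Omega(n)}$,
\[
 \Big\{\xx:\sum_i\min\{\dist(x_i,I_i),\,b-k_i\}\leq d\Big\},
\]
where $I_i$ is an arc of $k_i+1\leq b+1$ points and $\sum_ik_i+2d=s$.
\end{cor}
\begin{proof}
Write an optimal cover as $(\chi+k,\chi')$ with $\min\chi=\min\chi'=0$. Then
$0\leq k\leq b$. Let $h:=b-k$, $U_t:=\{\chi\leq t\}$ and $U_t':=\{\chi'\leq t\}$,
and write $|U_t|=k+1+2t+u_t$ and $|U_t'|=k+1+2t+u_t'$. If $t+t'<h$ and
$D:=k+t+t'$, then $U'_{t'}$ is disjoint from $U_t+\{D+1,\ldots,2b-D\}$. This sumset
is not all of $X$, so it has at least $|U_t|+2b-2D-1$ points, with equality only
if $U_t$ is an arc. Hence $u_t+u'_{t'}\leq0$. Put $y:=e^{-\lambda}$. Since $y^t$ is
decreasing, there are $c_v>0$ with
\[
 \sum_{t<h}y^t(u_t+u_t')=\sum_{v<h}c_v\sum_{t=0}^v(u_t+u'_{v-t})\leq0.
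\]

Let $\chi_I:=\min\{\dist(\cdot,I),h\}$ for an arc $I$ of $k+1$ points. Then
$(\chi_I+k,\chi_I)$ is a cover. We have
$Z_\chi:=\sum_xy^{\chi(x)}=(1-y)\sum_{t\geq0}y^t|U_t|$, so the last display gives
$Z_\chi+Z_{\chi'}\leq2Z_{\chi_I}$. By optimality
$Z_\chi Z_{\chi'}\geq Z_{\chi_I}^2$, and equality holds throughout. This means
that $\chi,\chi'\leq h$, that $u_t=-u'_{t'}$ whenever $t+t'<h$, and that
$Z_\chi=Z_{\chi'}$. So $u_t=u_t'=0$ for $t<h$. If $h\geq1$, then $U_0$ is an arc
$I$ of $k+1$ points, and $U_t'$ is the complement of the corresponding sumset,
that is, $\chi'=\chi_I$. In the same way $\chi=\chi_I$, and this is trivial if
$h=0$. Thus $c$ satisfies (R2) and has symmetric covers.
\end{proof}

\end{document}
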